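\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\title{Mean Euler characteristics of stable excursion sets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler, Samorodnitsky and Taylor found the high level asymptotics of the mean Euler characteristic of the excursion sets of sub-Gaussian, harmonisable and concatenated-harmonisable stable random fields. We give one short proof for all three classes. It rests on a bound for the mean number of critical points of a Gaussian field that depends only on the radius of its spectrum, and on a comparison of two nested events. The resulting formula holds over every compact convex set, with or without isotropy.
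\end{abstract}

\section{Introduction}

Let $f$ be a smooth random field on $\R^N$ and let $M\subset\R^N$ be non-empty, compact and convex. Our subject is the mean Euler characteristic of the excursion set
\[
A_u(f,M)=\{t\in M: f(t)\ge u\}
\]
when $f$ is stable of index $\alpha\in(0,2)$ and $u$ is large.

For Gaussian fields this mean is known exactly \cite{RFG}. For stable processes on the line, its asymptotics follow from the work on level crossings in \cite{ASG,AS}. In higher dimensions, Adler, Samorodnitsky and Taylor \cite{AST} showed for three classes of stable fields that $u^\alpha$ times the mean converges, and identified the limit. Their later paper \cite{AST13} treats infinitely divisible fields built from Morse functions, which the plane waves needed here generally are not.

The proofs in \cite{AST} condition on variables that make $f$ Gaussian, and so does ours. Two tasks remain after the conditioning, and we simplify both.

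The first is to show that the Euler characteristic is integrable. In \cite{AST} a ratio of random determinants is expanded into a multiple series in Poisson arrival times. We show instead, in a few lines, that the conditional mean number of critical points is bounded by a constant.

The second is to pass to the limit. In \cite{AST} this is done class by class, by expanding Hermite polynomials, truncating determinants and estimating the terms. We first divide $f$ by its conditional standard deviation. The geometry then enters only through a bounded continuous function of a weighted average of matrices, and a single lemma replaces the average by its first term.

Both ideas have precedents. Kac--Rice bounds that are uniform over spectral measures in a disc appear in \cite{KW}. That the first term of a stable series governs its tail is classical \cite{ST}, and is the guiding idea of \cite{ASG,AST}. Our integration of a tail estimate against a Gaussian weight is the usual proof of Breiman's lemma \cite{Breiman}.

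Sections \ref{s:geom} and \ref{s:gauss} contain the geometric and Gaussian ingredients. Section \ref{s:stable} proves the main theorem. Section \ref{s:classes} reads off Theorems 4.1, 5.1 and 6.1 of \cite{AST}, with three corrections to the printed constants. (All references to \cite{AST} are to the arXiv version.) For rectangles this is the whole proof, and it takes from Gaussian theory only results that \cite{AST} also use.

Other convex sets are treated in \cite{AST} under isotropy, using a continuity property of the mean Euler characteristic whose proof is only indicated. An appendix supplies a full argument. It needs no isotropy, and so also proves a formula that \cite{AST} obtained heuristically.

\section{Euler characteristics and Lipschitz--Killing curvatures}\label{s:geom}

We write $\chi$ for the Euler characteristic, the alternating sum of the Betti numbers. The Lipschitz--Killing curvatures $\cL_n(M)$ are defined by Steiner's formula
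\[
\operatorname{vol}\{x:\dist(x,M)\le r\}=\sum_{n=0}^N\frac{\pi^{(N-n)/2}}{\Gamma(1+\frac{N-n}2)}\,r^{N-n}\cL_n(M).
\]
The functional $\cL_n$ is additive, invariant under rigid motions, continuous in the Hausdorff metric and homogeneous of degree $n$. It vanishes on sets of dimension less than $n$, and $\cL_0=1$. For these facts and those below, see \cite{Schneider}.

Let $T=\prod_{j=1}^N[0,T_j]$, and let $\cO_n$ be the set of $n$-dimensional faces of $T$ that contain the origin. For a symmetric matrix $B$, let $B_J$ be the matrix, in an orthonormal basis, of its quadratic form restricted to the directions of $J$. If $W$ is non-negative definite, the formula for the curvatures of a parallelotope reads
\begin{equation}\label{e:box}
\cL_n(W^{1/2}T)=\sum_{J\in\cO_n}|J|\,(\det W_J)^{1/2},
\end{equation}
where $|J|$ is $n$-dimensional volume and the sum is $1$ for $n=0$.

Suppose now that $W$ is random and bounded, with a law invariant under conjugation by rotations. Then $M\mapsto\E\{\cL_n(W^{1/2}M)\}$ is additive, motion invariant, continuous and homogeneous of degree $n$. Hadwiger's theorem says that such a functional is a multiple of $\cL_n$. Evaluating it on an $n$-dimensional cube $J$ gives
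\begin{equation}\label{e:iso}
\E\{\cL_n(W^{1/2}M)\}=\E\{(\det W_J)^{1/2}\}\,\cL_n(M).
\end{equation}

\section{Gaussian excursion set geometry}\label{s:gauss}

Call a centred, stationary, unit variance Gaussian field $g$ on $\R^N$ \emph{regular} if it satisfies the usual conditions, assumed also in \cite{AST}:
\begin{itemize}
\item its paths are $C^2$;
\item $g(0)$ and the distinct first and second derivatives at $0$ have a non-degenerate joint law;
\item the modulus of continuity $\Delta(\eta)$ of the second derivatives on a rectangle satisfies $\PP\{\Delta(\eta)>\varepsilon\}=o(\eta^N)$ as $\eta\downarrow0$, for each $\varepsilon>0$.
\end{itemize}
Let $\Lambda$ be the covariance matrix of $\nabla g(0)$. We shall keep track of one further parameter, a number $R$ such that
\begin{equation}\label{e:R}
\Var(\partial_v\partial_w g)\le R^2\,\Var(\partial_v g)\qquad\text{for all unit vectors }v,w.
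\end{equation}
Every regular field has such an $R$, since $\Lambda$ is invertible. If the spectral measure of $g$ lives in the ball $\{|\omega|\le R\}$, then this $R$ will do. Indeed, the two sides of \eqref{e:R} are the spectral integrals of $\langle v,\omega\rangle^2\langle w,\omega\rangle^2$ and $R^2\langle v,\omega\rangle^2$.

With $\phi$ the standard normal density and $H_n=(-1)^n\phi^{(n)}/\phi$ the Hermite polynomials, put
\begin{equation}\label{e:rho}
\rho_n(u)=(2\pi)^{-n/2}\int_u^\infty H_n(v)\phi(v)\,dv .
\end{equation}
For $n\ge1$ this equals $(2\pi)^{-n/2}H_{n-1}(u)\phi(u)$.

\begin{theorem}\label{t:gauss}
Let $g$ be regular and satisfy \eqref{e:R}. Then, for every $u$,
\begin{align}
\E\{\chi(A_u(g,M))\}&=\sum_{n=0}^N\rho_n(u)\,\cL_n(\Lambda^{1/2}M),\label{e:mean}\\
\E\{|\chi(A_u(g,M))|\}&\le C,\label{e:bound}
\end{align}
where $C$ depends only on $N$, $R$ and $M$.
\end{theorem}

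The point of \eqref{e:bound} is that $C$ does not grow as $\Lambda$ approaches a singular matrix. We treat rectangles here, and other convex sets in the appendix.

\begin{proof}[Proof for $M=T$]
In view of \eqref{e:box}, formula \eqref{e:mean} is Theorem 11.7.2 of \cite{RFG}.

By Morse theory, $|\chi(A_u(g,T))|$ is almost surely at most the total number of critical points of the restrictions of $g$ to the open faces of $T$, each vertex counting once \cite[Sections 9.4 and 11.3]{RFG}. The gradient and Hessian at a point are independent. So, by the Rice formula \cite[Theorem 11.2.1]{RFG}, the mean number on an $n$-dimensional face $J$ is
\[
\frac{|J|}{(2\pi)^{n/2}}\;\frac{\E\{|\det(\nabla^2g(0))_J|\}}{(\det\Lambda_J)^{1/2}}.
\]
Choose an orthonormal basis $v_1,\dots,v_n$ of the directions of $J$ that diagonalises $\Lambda_J$. The second ratio is then the mean absolute determinant of the matrix with entries
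\[
\partial_{v_i}\partial_{v_j}g(0)\big/\sqrt{\Var(\partial_{v_i}g)} .
\]
By \eqref{e:R} these are centred Gaussian variables of variance at most $R^2$. H\"older's inequality therefore bounds the ratio by $n!\,R^n\int|v|^n\phi(v)\,dv$.
\end{proof}

\section{Stable fields}\label{s:stable}

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$, and put $S=\sum_k\Gamma_k^{-2/\alpha}$. The exponential formula for Poisson processes gives
\begin{equation}\label{e:laplace}
\E\{e^{-\theta S}\}=\exp\{-\Gamma(1-\tfrac\alpha2)\,\theta^{\alpha/2}\},\qquad\theta>0.
\end{equation}
We now recall the fields of \cite{AST}. To each we attach a constant $c$ and a sequence $W_1,W_2,\dots$ of bounded, i.i.d., non-negative definite matrices, independent of the $\Gamma_k$.

A \emph{sub-Gaussian} field is $f=X^{1/2}\sigma_g\,g$, where $\sigma_g>0$, $g$ is regular, and $X>0$ is independent of $g$ with Laplace transform $e^{-\theta^{\alpha/2}}$. By \eqref{e:laplace} we may take $X=\Gamma(1-\frac\alpha2)^{-2/\alpha}S$. Here we set
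\[
c^\alpha=\sigma_g^\alpha/\Gamma(1-\tfrac\alpha2),\qquad W_k=\Lambda .
\]

A \emph{concatenated-harmonisable} field, with $1\le N'\le N$, is
\begin{equation}\label{e:series}
f(t)=\Big(\frac{C_\alpha\mu_0}{b_\alpha}\Big)^{1/\alpha}\sum_{k=1}^\infty\Gamma_k^{-1/\alpha}\sum_{\ell=1}^{N'}
\Big(G^{(1)}_{k\ell}\cos\langle t,\omega_{k\ell}\rangle+G^{(2)}_{k\ell}\sin\langle t,\omega_{k\ell}\rangle\Big).
\end{equation}
The control measure $\mu$ has total mass $\mu_0\in(0,\infty)$, and is assumed to have compact support and a density. The $\omega_{k\ell}$ have law $\mu/\mu_0$, the $G^{(i)}_{k\ell}$ are standard normal, and all these variables are independent of each other and of the $\Gamma_k$. The constants are $C_\alpha=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$ and $b_\alpha=2^{\alpha/2}\Gamma(1+\frac\alpha2)$. The case $N'=1$ is the series representation of a \emph{harmonisable} field. Here we set
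\[
c^\alpha=\frac{C_\alpha\mu_0}{b_\alpha}(N')^{\alpha/2},\qquad W_k=\frac1{N'}\sum_{\ell=1}^{N'}\omega_{k\ell}\,\omega_{k\ell}^{\mathsf T}.
\]

\begin{theorem}\label{t:main}
Let $f$ be any of these fields, and let $M$ be non-empty, compact and convex. Then $\chi(A_u(f,M))$ is integrable for every $u$, and
\begin{equation}\label{e:main}
\lim_{u\to\infty}u^\alpha\,\E\{\chi(A_u(f,M))\}=c^\alpha\sum_{n=0}^N\kappa_n\,\E\{\cL_n(W_1^{1/2}M)\},
\end{equation}
where
\[
\kappa_n=(2\pi)^{-n/2}\int_0^\infty v^\alpha H_n(v)\phi(v)\,dv .
\]
\end{theorem}

The three classes thus differ through the rank of $W_1$, which is $N$ for sub-Gaussian fields, $1$ for harmonisable ones and $N'$ for concatenated ones. Curvatures of order above the rank do not contribute.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\cF$ be generated by the $\Gamma_k$ and, when present, the $\omega_{k\ell}$. Write $f=cS^{1/2}g$. We claim that, given $\cF$, the field $g$ is almost surely regular, satisfies \eqref{e:R} with a non-random $R$, and has gradient covariance
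\begin{equation}\label{e:avg}
\Lambda=\frac1S\sum_k\Gamma_k^{-2/\alpha}W_k .
\end{equation}

In the sub-Gaussian case this is immediate. In the case \eqref{e:series}, $g$ is conditionally a stationary Gaussian field whose spectral measure has mass $\Gamma_k^{-2/\alpha}/(2N'S)$ at each of $\pm\omega_{k\ell}$. This gives unit variance and \eqref{e:avg}, and gives \eqref{e:R} with $R$ the radius of a ball about $0$ carrying $\mu$. The series converges in every Sobolev space on a ball. Hence the paths are smooth and the suprema of their third derivatives have all moments, which gives the condition on $\Delta(\eta)$. Finally, a linear relation between $g(0)$ and its first two derivatives would give a non-zero polynomial of degree at most two vanishing at every $\omega_{k\ell}$. Almost surely there is none: since $\mu$ has a density, each new frequency lowers the dimension of the space of such polynomials until it reaches zero. This proves the claim.

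We may therefore apply Theorem \ref{t:gauss} conditionally on $\cF$. The bound \eqref{e:bound} is non-random, so $\chi(A_u(f,M))$ is integrable. Put $h_n(\Lambda)=\cL_n(\Lambda^{1/2}M)$. This is continuous, and so is bounded on a compact convex set of non-negative definite matrices containing all values of the $W_k$, and hence of $\Lambda$. By \eqref{e:mean}, \eqref{e:rho} and Fubini's theorem, for $u>0$,
\begin{align*}
u^\alpha\,\E\{\chi(A_u(f,M))\}
&=\sum_{n=0}^N u^\alpha\,\E\Big\{h_n(\Lambda)\,\rho_n\Big(\frac u{cS^{1/2}}\Big)\Big\}\\
&=\sum_{n=0}^N(2\pi)^{-n/2}\int_0^\infty H_n(v)\phi(v)\;u^\alpha\,\E\Big\{h_n(\Lambda);\ S^{1/2}>\frac u{cv}\Big\}\,dv .
\end{align*}
By Lemma \ref{l:jump} below, $u^\alpha$ times the last expectation tends to $(cv)^\alpha\E\{h_n(W_1)\}$ and is bounded in absolute value by a constant multiple of $v^\alpha$. Dominated convergence gives \eqref{e:main}.
\end{proof}

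\begin{lemma}\label{l:jump}
Let $\Lambda$ be as in \eqref{e:avg} and let $h$ be continuous. Then $x^\alpha\,\E\{h(\Lambda);\,S^{1/2}>x\}$ is bounded for $x>0$ and tends to $\E\{h(W_1)\}$ as $x\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{e:laplace}, $S$ is positive stable, with the classical tail $\PP\{S^{1/2}>x\}\sim x^{-\alpha}$ \cite[XIII.6]{Feller}. This gives the boundedness.

The event $E_x=\{\Gamma_1<x^{-\alpha}\}$ is contained in $\{S^{1/2}>x\}$, and its probability is also asymptotic to $x^{-\alpha}$. The two events therefore differ by a set of probability $o(x^{-\alpha})$, and it suffices to show that $\E\{h(\Lambda)\mid E_x\}\to\E\{h(W_1)\}$.

If $\|W_k\|\le b$, then on $E_x$
\[
\|\Lambda-W_1\|\le\frac{2b}{S}\sum_{k\ge2}\Gamma_k^{-2/\alpha}\le\frac{2b}{x^2}\sum_{k\ge2}(\Gamma_k-\Gamma_1)^{-2/\alpha}.
\]
The last sum is finite, and both it and $W_1$ are independent of $\Gamma_1$. So, conditionally on $E_x$, the matrix $W_1$ keeps its law and $\Lambda-W_1\to0$ in probability. Since $h$ is bounded and uniformly continuous on compact sets, the lemma follows.
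\end{proof}

\section{Sub-Gaussian, harmonisable and concatenated fields}\label{s:classes}

It remains to make \eqref{e:main} explicit. Direct integration, and then $H_{n+2}=vH_{n+1}-(n+1)H_n$ with one integration by parts, give
\[
\kappa_0=\frac{2^{\alpha/2-1}\Gamma(\frac{1+\alpha}2)}{\sqrt\pi},\qquad
\kappa_1=\frac{b_\alpha}{2\pi},\qquad
\kappa_{n+2}=\frac{\alpha-n}{2\pi}\,\kappa_n .
\]
Write $L(M)$ for the limit in \eqref{e:main}. When it is non-zero, the mean Euler characteristic is asymptotic to $L(M)u^{-\alpha}$, which is how the results are stated in \cite{AST}.

\begin{corollary}\label{c:three}
\emph{(i)} Let $f$ be sub-Gaussian, and let $\Lambda^g$ be the matrix of second spectral moments of $\sigma_g g$. With $K_n=\sigma_g^{\alpha-n}\kappa_n/\Gamma(1-\frac\alpha2)$,
\[
L(T)=\sum_{n=0}^NK_n\sum_{J\in\cO_n}|J|\,(\det\Lambda^g_J)^{1/2}.
\]
If $\Lambda^g=\lambda_2I$, as under isotropy, then $L(M)=\sum_{n=0}^NK_n\lambda_2^{n/2}\cL_n(M)$.

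\emph{(ii)} Let $f$ be harmonisable, and let $\omega$ have law $\mu/\mu_0$. Then
\begin{equation}\label{e:width}
L(M)=C_\alpha\mu_0\Big(\frac{\kappa_0}{b_\alpha}+\frac1{2\pi}\,\E\Big\{\max_{s,t\in M}\langle\omega,s-t\rangle\Big\}\Big).
\end{equation}
With $\mu_j=\E\{|\omega(j)|\}$, the expectation equals $\sum_j\mu_jT_j$ if $M=T$, and $\mu_1\cL_1(M)$ if $\mu$ is rotation invariant.

\emph{(iii)} Let $f$ be concatenated-harmonisable. With $K_n=(N')^{(\alpha-n)/2}\kappa_n/b_\alpha$ and $D(J)=\E\{(\det(N'W_1)_J)^{1/2}\}$,
\[
L(T)=C_\alpha\mu_0\sum_{n=0}^{N'}K_n\sum_{J\in\cO_n}|J|\,D(J).
\]
If $\mu$ is rotation invariant, then $D(J)=D_n$ depends only on $n=\dim J$, and
\[
L(M)=C_\alpha\mu_0\sum_{n=0}^{N'}K_nD_n\cL_n(M).
\]
\end{corollary}

\begin{proof}
Substitute \eqref{e:box} or \eqref{e:iso} into \eqref{e:main}. For \eqref{e:width}, note that $(\omega\omega^{\mathsf T})^{1/2}M$ is a segment of length $\max_{s,t\in M}\langle\omega,s-t\rangle$.
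\end{proof}

Parts (i)--(iii) are Theorems 4.1, 5.1 and 6.1 of \cite{AST}, and \eqref{e:width} for general $M$ is the width formula derived heuristically in Section 5 there. To compare constants, expand $H_{n-1}$ in $\kappa_n=\alpha\int_0^\infty v^{\alpha-1}\rho_n(v)\,dv$. For $n\ge1$ this gives
\[
\kappa_n=\frac{\alpha\,(n-1)!}{(2\pi)^{(n+1)/2}}\sum_{j=0}^{\lfloor(n-1)/2\rfloor}
\frac{(-1)^j\,2^{(\alpha+n-2j-3)/2}\,\Gamma(\frac{\alpha+n-1-2j}2)}{2^j\,j!\,(n-1-2j)!}.
\]
The constants agree with those printed in \cite{AST}, apart from three slips, each of which can be detected within that paper.
\begin{itemize}
\item In Theorem 4.1, $K_n$ for $n\ge1$ has an extra factor $\Gamma(\frac{1+\alpha}2)$. It is absent from the upcrossing formula displayed after that theorem.
\item In Theorems 5.1 and 6.1, $2^{1-\alpha/2}$ should be $2^{\alpha/2-1}$. This term is the tail of $f(0)$, and Lemma 4.2 there has the correct power.
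\item For Theorem 6.1, the constants $C_{nj}$ have an extra factor $C_{\alpha/2}\sigma_\alpha^{\alpha/2}\gamma_\alpha^{n-1-2j}$. With it, the case $N'=1$ would contradict Theorem 5.1.
\end{itemize}

\section{Appendix: On general convex parameter sets}

Here we prove Theorem \ref{t:gauss} for arbitrary compact convex $M$. Formula \eqref{e:mean} is known for regular stratified sets \cite[Chapter 12]{RFG}, and Rataj \cite{Rataj} gives a formula in terms of flag measures for sets of positive reach. We need the uniform bound \eqref{e:bound} as well, and obtain both from one Rice formula. The faces of the rectangle are replaced by the normal map, a device from optimisation \cite{Robinson}.

Let $q(x)$ be the point of $M$ nearest to $x$, and put $\nu(x)=x-q(x)$, so that
\begin{equation}\label{e:proj}
\langle\nu(x),t-q(x)\rangle\le0,\qquad t\in M.
\end{equation}
The map $q$ is $1$-Lipschitz and is the gradient of a convex function. At almost every $x$ it therefore has a symmetric derivative $P=P(x)$ with eigenvalues in $[0,1]$.

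Call $t\in M$ \emph{critical} if $\nabla g(t)$ lies in the outward normal cone of $M$ at $t$. For any $s>0$ this is equivalent to $q(t+s\nabla g(t))=t$. Hence $t\mapsto t+s\nabla g(t)$ maps the critical points bijectively onto the zeros of
\[
\Phi_s(x)=\nu(x)-s\nabla g(q(x)).
\]
Write $\Phi=\Phi_1$. Wherever $P$ exists, $D\Phi=I-P-\nabla^2g(q(x))P$. Finally, let $Y=-\nabla^2g(0)$ and let $p$ be the density of $\nabla g(0)$.

\medskip
\noindent\textbf{Step 1: a Rice formula.}
For every Borel function $w\ge0$,
\begin{equation}\label{e:rice}
\E\sum_{x:\,\Phi(x)=0}w\big(x,g(q(x)),-\nabla^2g(q(x))\big)
=\int\E\big\{w(x,g(0),Y)\,|\det(I-P+YP)|\big\}\,p(\nu(x))\,dx .
\end{equation}
Since $\Phi$ is only Lipschitz, we include the proof. By compactness and additivity we may assume that $w$ vanishes unless $q(x)$ is close to a fixed $t_0\in M$. Put $\xi=\nabla g(t_0)$ and $g_0=g-\E\{g\mid\xi\}$, which is independent of $\xi$. Then $\nabla g(t)=\nabla g_0(t)+K(t)\xi$, where the matrix $K(t)$ is non-random and $C^1$. As $K(t_0)=I$, it is invertible near $t_0$. Thus
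\[
\Phi(x)=K(q(x))\,(\Xi(x)-\xi),\qquad \Xi(x)=K(q(x))^{-1}\big(\nu(x)-\nabla g_0(q(x))\big),
\]
where $\Xi$ is locally Lipschitz and is determined by $g_0$. At a zero of $\Phi$ we have $\xi=\Xi(x)$ and $D\Phi=K\,D\Xi$. Integrating over $\xi$ with the area formula for Lipschitz maps, we find that the conditional mean of the sum in \eqref{e:rice}, given $g_0$, is
\[
\int\big(w\,|\det D\Phi(x)|\big)\Big|_{\xi=\Xi(x)}\;\frac{p(\Xi(x))}{|\det K(q(x))|}\,dx .
\]
The fraction is the conditional density of $\nabla g(q(x))$ at $\nu(x)$, given $g_0$. By Bayes' formula for Gaussian vectors, the mean of the integrand is therefore $p(\nu(x))$ times the mean of $w|\det D\Phi(x)|$ given $\nabla g(q(x))=\nu(x)$. The gradient at a point is independent of the value and the Hessian there, and \eqref{e:rice} follows.

Taking indicator functions for $w$ shows that, almost surely, at every zero of $\Phi$ the derivative $P$ exists, $\det D\Phi\ne0$, and $g(q(x))\ne u$. In particular the zeros are isolated and, forming a compact set, are finite in number.

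\medskip
\noindent\textbf{Step 2: counting zeros.}
Let $A=A_u(g,M)$ and $U=\{x\in\R^N:g(q(x))>u\}$. On the almost sure event just described,
\begin{equation}\label{e:hopf}
\chi(A)=\sum_{x\in U:\,\Phi(x)=0}\operatorname{sign}\det D\Phi(x).
\end{equation}
To see this, choose $\varepsilon\in(0,1]$ with $\varepsilon\max_M\|\nabla^2g\|\le1$. For $t\in M$ and $0\le s\le\varepsilon$ put $t_s=q(t+s\nabla g(t))$. By \eqref{e:proj}, $|t_s-t|^2\le s\langle\nabla g(t),t_s-t\rangle$. Taylor's formula then gives the usual projected gradient inequality
\[
g(t_s)\ge g(t)+|t_s-t|^2/(2\varepsilon).
\]
No critical point lies at level $u$, so $F(x)=q(x)+\varepsilon\nabla g(q(x))$ maps $A$ into $U$. It maps $U$ into the compact set $F(A)\subset U$.

The map $q\circ F:A\to A$ is homotopic to the identity through $t\mapsto t_s$. The map $F=F\circ q:U\to U$ is also homotopic to the identity: move along the segment from $x$ to $q(x)$, and then along the segment from $q(x)$ to $F(x)$. Hence $A$ and $U$ are homotopy equivalent.

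We now use the Lefschetz--Hopf theorem \cite[VII.6]{Dold}. It says that a continuous map $F$ of an open set $U\subset\R^N$ into a compact subset of $U$ has finite rank on rational homology, and that its Lefschetz number is the degree of $x-F(x)$ on $U$ at $0$. In our case $F$ acts as the identity on homology, so $\chi(A)=\chi(U)=\deg(\Phi_\varepsilon,U,0)$. As $s$ runs from $\varepsilon$ to $1$, the zeros of $\Phi_s$ in $U$ stay in a compact subset of $U$. So this degree equals $\deg(\Phi,U,0)$, which is the sum in \eqref{e:hopf}.

\medskip
\noindent\textbf{Step 3: a change of variables.}
Let $B$ be symmetric, and work in an orthonormal eigenbasis of $P(x)$, with eigenvalues $p_i$. Expanding by columns gives
\[
\det(I-P+sBP)=\sum_{n=0}^Ns^nQ_n(B),\qquad
Q_n(B)=\sum_{\#J=n}\det B_J\prod_{i\in J}p_i\prod_{i\notin J}(1-p_i),
\]
where $J$ runs over subsets of the basis. Note that the weights of the minors are non-negative.

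Now let $B$ be positive definite, and put $z=\Lambda^{-1/2}(\nu(x)+Bq(x))$. The map $x\mapsto z$ is injective, since \eqref{e:proj} gives $\langle\nu(x)-\nu(x'),q(x)-q(x')\rangle\ge0$. It is onto, since $\nu+Bq$ is a bounded continuous perturbation of the identity. With $M'=\Lambda^{-1/2}BM$ we have $|\Lambda^{-1/2}\nu(x)|\ge\dist(z,M')$, and so
\begin{equation}\label{e:wills}
\int\det(I-P+BP)\,p(\nu(x))\,dx\le\frac1{(2\pi)^{N/2}}\int e^{-\dist(z,M')^2/2}\,dz=\sum_{n=0}^N\frac{\cL_n(M')}{(2\pi)^{n/2}}.
\end{equation}
The last identity is the Wills functional formula \cite{Hadwiger}, obtained by integrating Steiner's formula against $re^{-r^2/2}$. If $B=s\Lambda$ with $s>0$, then \eqref{e:proj} shows that $\Lambda^{-1/2}\nu(x)$ is an outward normal to $M'$ at $s\Lambda^{1/2}q(x)$, and equality holds in \eqref{e:wills}. Comparing powers of $s$ gives
\begin{equation}\label{e:coef}
\int Q_n(\Lambda)\,p(\nu(x))\,dx=(2\pi)^{-n/2}\cL_n(\Lambda^{1/2}M).
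\end{equation}

\medskip
\noindent\textbf{Step 4: conclusion.}
In an eigenbasis of $\Lambda$, with eigenvalues $\lambda_i$, condition \eqref{e:R} gives
\[
\Var Y_{ij}\le R^2\min(\lambda_i,\lambda_j)\le R^2(\lambda_i\lambda_j)^{1/2}.
\]
So the entries of $Z=\Lambda^{-1/4}Y\Lambda^{-1/4}$ have variance at most $R^2$, and $\E\{\|Z\|^n\}\le C'$ for $0\le n\le N$, where $C'$ depends only on $N$ and $R$. As quadratic forms, $\pm Y\le\|Z\|\Lambda^{1/2}$. Hence $|\det Y_J|\le\|Z\|^n\det(\Lambda^{1/2})_J$ for $\#J=n$, and
\[
\E\{|\det(I-P+YP)|\}\le C'\det(I-P+\Lambda^{1/2}P).
\]
By \eqref{e:rice}, and \eqref{e:wills} with $B=\Lambda^{1/2}$, the mean number of zeros of $\Phi$ is at most $C'\sum_n(2\pi)^{-n/2}\cL_n(M)$. With \eqref{e:hopf}, this proves \eqref{e:bound}.

For \eqref{e:mean} we use the classical identity
\[
\E\{\det Y_J\mid g(0)=v\}=H_n(v)\det\Lambda_J,
\]
valid for every $n$-dimensional subspace $J$ \cite[Corollary 11.6.3 and the proof of Lemma 11.7.1]{RFG}. By \eqref{e:rho} it gives $\E\{Q_n(Y);\,g(0)>u\}=(2\pi)^{n/2}\rho_n(u)Q_n(\Lambda)$. Applying \eqref{e:rice} separately to the positive and negative terms of \eqref{e:hopf}, and then using \eqref{e:coef}, we obtain
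\[
\E\{\chi(A)\}=\int\sum_{n=0}^N\E\{Q_n(Y);\,g(0)>u\}\,p(\nu(x))\,dx=\sum_{n=0}^N\rho_n(u)\,\cL_n(\Lambda^{1/2}M).
\]
This completes the proof of Theorem \ref{t:gauss}. \qed

\end{document}
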